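# Sparse density estimation without coherence or boundedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an estimator of a density $f\in L_2(\mathbb R^d)$ that satisfies a sparsity oracle inequality with leading constant one over an arbitrary dictionary of $M$ square integrable functions. With probability $1-\delta$, its excess loss over any $s$-sparse combination $\mathsf f_\lambda$ is at most a universal constant times
$$\min(\|f\|_\infty,\|\mathsf f_\lambda\|_\infty)\,\frac{s\log(eM/s)+\log(1/\delta)}{n}.$$
Nothing is assumed about the Gram matrix, neither $f$ nor the dictionary has to be bounded, and $\delta$ is the only tuning parameter. A refined remainder covers the case where both norms are infinite, and it is optimal around every density. The same estimator satisfies the SPADES risk bound of Bunea, Tsybakov, Wegkamp and Barbu, with leading constant one. No estimator in the linear span of the dictionary can have these properties. We also answer a question of Bellec on aggregation with prior weights and give applications to mixtures.

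*Keywords:* aggregation, density estimation, mixture models, oracle inequalities, sparsity, unbounded densities.

## 1. Introduction

We observe independent random vectors $X_1,\dots,X_n$ drawn from an unknown density $f\in L_2(\mathbb R^d)$. We are also given a dictionary of nonzero functions $f_1,\dots,f_M\in L_2(\mathbb R^d)$, where $M$ may far exceed $n$. For $\lambda\in\mathbb R^M$ write
$$\mathsf f_\lambda=\sum_{j=1}^M\lambda_jf_j,\qquad J(\lambda)=\{j:\lambda_j\ne0\},\qquad M(\lambda)=|J(\lambda)|.$$
The aim is to estimate $f$, in the $L_2$ norm $\|\cdot\|$, almost as well as the best sparse $\mathsf f_\lambda$ approximates it. In the usual applications, neither near orthogonality nor boundedness can be taken for granted.

- *Mixtures.* Neighbouring components are strongly correlated. If the model is misspecified, $f$ can have peaks much higher than those of any mixture.
- *Series expansions.* The density may be unbounded even though its sparse approximations are bounded.
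- *Aggregation.* Preliminary estimators of the same density are nearly collinear, and their suprema may be out of control.

Bunea, Tsybakov, Wegkamp and Barbu [6] studied the $\ell_1$-penalized estimator SPADES, denoted by $f^\spadesuit$. Their Theorem 1 concerns bounded dictionaries. It implies that, with probability at least $1-\delta$, for all $\alpha>1$ and all $\lambda$ satisfying a coherence condition,
$$\|f^\spadesuit-f\|^2\le\frac{\alpha+1}{\alpha-1}\|\mathsf f_\lambda-f\|^2+\frac{8\alpha^2}{\alpha-1}F^2(\lambda)\frac{M(\lambda)\log(2M/\delta)}n,\tag{1.1}$$
where $F(\lambda)=4\max_{j\in J(\lambda)}\|f_j\|_\infty/\|f_j\|$.

Later work relaxed different parts of this statement. Bertin, Le Pennec and Rivoirard [3] obtained data-driven calibration, and Lerasle and Oliveira [13] allowed unbounded dictionaries under a fourth moment condition. Both papers keep conditions on the Gram matrix.

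Mirror averaging [9, 10] needs no such condition and has leading constant one. Its guarantees are in expectation and require known bounds on the density and the dictionary. Bellec [2] proved an inequality in deviation, with leading constant one, for competing with the best single $f_j$. Its remainder is proportional to $\|f\|_\infty+\max_j\|f_j\|_\infty$.

Birgé [4] treated general models and arbitrary square integrable densities with respect to a probability measure. His bounds are in expectation, with a leading constant larger than one. For mixtures under the Kullback–Leibler loss, see [7, 8].

Our main result implies that a single estimator $\widehat f$ satisfies, with probability at least $1-\delta$, for all $1\le s\le M$ and all $\lambda$ with $M(\lambda)=s$,
$$\|\widehat f-f\|^2\le\|\mathsf f_\lambda-f\|^2+C\min(\|f\|_\infty,\|\mathsf f_\lambda\|_\infty)\frac{s\log(eM/s)+\log(1/\delta)}n.\tag{1.2}$$
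Here and below, $C$ and $c$ denote positive universal constants. The only assumption is square integrability. The rate $s\log(eM/s)/n$ is the one known to be optimal in Gaussian regression [16]. To our knowledge, a sharp inequality at this rate with a factor depending only on the comparator $\mathsf f_\lambda$ is new even for $s=1$.

Section 2 defines the estimator. Its new ingredient is to add a small positive function to the midpoint of two candidates, so that the result leaves the span of the dictionary. Unlike SPADES, the estimator involves a search over supports, and our improvement is statistical rather than computational. We have not optimized the constants.

Section 3 proves the oracle inequalities. Section 4 applies them to mixtures and treats the identification of the components. Section 5 shows that the remainder is optimal and that leaving the span is necessary.

## 2. Definition of the estimator

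For $g\in L_2$ put $Pg=\langle g,f\rangle$ and
$$R(g)=\|g\|^2-2Pg=\|g-f\|^2-\|f\|^2.$$
In Sections 2.1 and 2.2, $\widehat P$ is the empirical measure of $m$ of the observations. We modify the dictionary on a null set so that $|\mathsf f_\lambda(x)|\le\|\mathsf f_\lambda\|_\infty$ for all $x$ and $\lambda$. Minimizers are always chosen measurably.

### 2.1. Lifted midpoints

For bounded $a,b\in L_2$ define, with $0/0=0$,
$$q_{ab}=\frac{(a-b)^2}{\|a\|_\infty+\|b\|_\infty},\qquad a\star b=\frac{a+b}2+\frac{q_{ab}}8.$$
Then $0\le q_{ab}\le|a-b|$ and $\|a\star b\|_\infty\le\|a\|_\infty+\|b\|_\infty$.

Let $\mathcal H$ be a family of bounded functions in $L_2$, and let $\operatorname{pen}:\mathcal H\to[0,\infty)$. Set $\Gamma(g)=\|g\|^2-2\widehat Pg+4\operatorname{pen}(g)$ and
$$\widehat a\in\mathop{\arg\min}_{a\in\mathcal H}\Gamma(a),\qquad \widehat b\in\mathop{\arg\min}_{b\in\mathcal H}\Big\{\Gamma(b)-\tfrac14\widehat Pq_{\widehat ab}\Big\}.\tag{2.1}$$
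The *lifted midpoint estimator* is $\operatorname{LM}(\mathcal H,\operatorname{pen})=\widehat a\star\widehat b$.

The two-step scheme goes back to Audibert's star algorithm [1], and ordinary midpoints are used in [11, 15]. An ordinary midpoint improves on the average risk of $a$ and $b$ by $\|a-b\|^2/4$. The variance that this gain has to offset is of order $P(a-b)^2$, and comparing the two costs a factor $\|f\|_\infty$. The lift gives a gain proportional to $P(a-b)^2$ directly. A related phenomenon, for finitely many outcomes, is the mixability of the Brier score [18].

### 2.2. Two auxiliary constructions

*Robust projection.* This is the standard median-of-means construction over a net; see [13, 14]. Let $\mathcal V$ be a finite family of finite-dimensional subspaces of $L_2$, let $D\ge1$, and put $k=\lceil64D\rceil$. If $k>m$, set $Y(\mathcal V,D)=0$.

Otherwise, form $k$ disjoint blocks of $\lfloor m/k\rfloor$ observations, and let $\widehat\mu(u)$ be a median of the $k$ block averages of $u$. For each $V\in\mathcal V$ fix a $1/2$-net of its unit sphere with at most $5^{\dim V}$ points. Let $\mathcal N$ be the union of these nets. Define $Y(\mathcal V,D)$ as a minimizer of
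$$\max_{u\in\mathcal N}|\widehat\mu(u)-\langle Y,u\rangle|$$
over $Y$ in the sum of the spaces in $\mathcal V$.

*Data-driven truncation.* Let $g\in L_2$ and $\theta>0$. Put $A_y=\{g>y\}$, and let $|A_y|$ be its Lebesgue measure. With $\sup\emptyset=0$, define
$$\widehat z=\sup\big\{y>0:\widehat P(A_y)\ge\max(y|A_y|/4,\,4\theta)\big\},\qquad T_\theta g=\min(g_+,\widehat z).\tag{2.2}$$

### 2.3. The estimator

Let $n\ge3$ and $0<\delta<1$. Take three disjoint subsamples of size $m=\lfloor n/3\rfloor$. For $1\le s\le M$ set
$$D_s=s\log(eM/s)+\log(1/\delta),\qquad\varepsilon_s=D_s/m,\qquad\operatorname{pen}_s(g)=K\varepsilon_s\|g\|_\infty,$$
where $K=1700$. Let $L_j=\|f_j\|_\infty$, let $S_J$ be the span of $\{f_j:j\in J\}$, and put
$$\mathcal S_s=\bigcup_{|J|=s}S_J,\qquad\mathcal V_s=\{S_J+S_{J'}:|J|=|J'|=s\}.$$

1. On the first subsample, compute $\widehat g_s=\operatorname{LM}(\mathcal S_s\cap L_\infty,\,5\operatorname{pen}_s)$ for each $s$.
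2. On the first subsample, compute $Y_s=Y(\mathcal V_s,D_s)$ for each $s$. Let $a_s$ minimize $\|a-Y_s\|^2$ over $\mathcal S_s$, and let $b_s$ minimize $\|b-Y_s\|^2-\frac14\|b-a_s\|^2$ over $\mathcal S_s$. Put $\widetilde h_s=(a_s+b_s)/2$.
3. On the first subsample, compute the SPADES estimator $f^\spadesuit=\mathsf f_{\widehat\lambda}$. Here $\widehat\lambda$ minimizes
$$\|\mathsf f_\lambda\|^2-2\widehat P\mathsf f_\lambda+8r\sum_jL_j|\lambda_j|,\qquad r=\sqrt{2\varepsilon_1},$$
over the vectors supported on $\{j:L_j<\infty\}$.
4. On the second subsample, compute $\widehat h_s=T_\theta\widetilde h_s$ for each $s$, with $\theta=32\varepsilon_1$.
5. On the third subsample, compute
$$\widehat f=\operatorname{LM}(\mathcal C,\operatorname{pen}_1),\qquad\mathcal C=\{0,f^\spadesuit,\widehat g_1,\dots,\widehat g_M,\widehat h_1,\dots,\widehat h_M\}.$$

All minima are attained. Each is over a finite set, or involves a continuous coercive function on a finite union of finite-dimensional spaces.

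## 3. Oracle inequalities

### 3.1. Preliminaries

The sequence $D_s$ is nondecreasing, and
$$D_s\ge s,\qquad\sum_{i\le s}\binom Mi\le e^{D_s},\qquad e^{-D_1}=\frac\delta{eM},\qquad\varepsilon_s\le\frac{5D_s}n.$$

We measure the height of $f$ by
$$\Phi_f(\varepsilon)=\inf_{z>0}\big\{z\varepsilon+\|(f-z)_+\|^2\big\}.$$
This trade-off between a level and the excess of $f$ above it comes from Birgé [4]. The function $\Phi_f$ is nondecreasing and tends to zero at zero. Moreover,
$$\Phi_f(\varepsilon)\le\|f\|_\infty\varepsilon,\qquad\Phi_f(t\varepsilon)\le t\,\Phi_f(\varepsilon)\quad(t\ge1),\qquad\|f\|^2\le2\Phi_f(1).\tag{3.1}$$
The last inequality holds because $\|\min(f,z)\|^2\le z$. If $\|f\|_p<\infty$ for some $p>2$, then $\|(f-z)_+\|^2\le z^{2-p}\|f\|_p^p$, which gives
$$\Phi_f(\varepsilon)\le2\|f\|_p^{p/(p-1)}\varepsilon^{(p-2)/(p-1)}.$$

To compare our result with (1.1), we use a compatibility constant. For $u\in\mathbb R^M$ supported on $\{j:L_j<\infty\}$, put $\Lambda_J(u)=\sum_{j\in J}L_j|u_j|$ and $\Lambda(u)=\sum_jL_j|u_j|$. Let $\Theta(J)$ be the least number such that
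$$8\Lambda_J(u)-\Lambda(u)\le\sqrt{\Theta(J)}\,\|\mathsf f_u\|\qquad\text{for all such }u.\tag{3.2}$$
Set $\Theta(J)=\infty$ if there is no such number, or if $L_j=\infty$ for some $j\in J$.

### 3.2. Main results

**Theorem 1.** *For every dictionary in $L_2(\mathbb R^d)$ and every density $f\in L_2(\mathbb R^d)$, the following holds with probability at least $1-\delta$. For all $1\le s\le M$ and all $\lambda$ with $M(\lambda)=s$,*
$$\|\widehat f-f\|^2\le\|\mathsf f_\lambda-f\|^2+C\min\Big\{\|\mathsf f_\lambda\|_\infty\frac{D_s}n,\ \ \Phi_f\Big(\frac{D_s}n\Big),\ \ \Theta(J(\lambda))\frac{D_1}n\Big\}.\tag{3.3}$$
*For $\lambda=0$ the inequality holds with no remainder.*

The first term in the minimum does not involve $f$. The second involves the dictionary only through $M$, and it tends to zero with $D_s/n$ for every $f\in L_2$. By (3.1), these two terms give (1.2).

The third term ensures that only a universal factor in the remainder can be lost in the setting of (1.1). Following [6], put
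$$\rho(\lambda)=\max_{i\in J(\lambda)}\max_{j\ne i}\frac{|\langle f_i,f_j\rangle|}{\|f_i\|\|f_j\|},\qquad G=\max_j\frac{\|f_j\|}{4L_j}.$$

**Corollary 1.** *Suppose that the dictionary is bounded. On the event of Theorem 1, every $\lambda$ that satisfies the coherence condition $16GF(\lambda)\rho(\lambda)M(\lambda)\le1$ of [6] also satisfies*
$$\|\widehat f-f\|^2\le\|\mathsf f_\lambda-f\|^2+CF^2(\lambda)\frac{M(\lambda)\log(2M/\delta)}n.$$

We do not claim that (3.3) contains the variance-weighted bounds of [3] and [6, Theorem 4]. Under their conditions on the Gram matrix, those can be smaller when the variances of the $f_j(X_1)$ are small.

The next result needs no sample splitting, and its estimator is computed by two passes through the dictionary.

**Theorem 2.** *Let $L=\max_jL_j<\infty$, and let $\pi_1,\dots,\pi_M$ be positive weights with sum one. Compute $\widehat f_\pi=\operatorname{LM}(\{f_1,\dots,f_M\},\operatorname{pen})$ from the whole sample, with $\operatorname{pen}(f_j)=300L\log(1/\pi_j)/n$. For every density $f\in L_2(\mathbb R^d)$ and every $0<\delta<1$, with probability at least $1-\delta$,*
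$$\|\widehat f_\pi-f\|^2\le\min_j\Big\{\|f_j-f\|^2+1500L\,\frac{\log(1/\pi_j)+\log(1/\delta)+3}n\Big\}.$$

The corresponding inequality in [2, Theorem 3.1] has the factor $4\|f\|_\infty+8L/3$. For nonuniform weights, its estimator needs a bound on $\|f\|_\infty$, and Bellec asks in [2, Section 3.1] whether this knowledge can be dispensed with. Theorem 2 shows that it can, and that $\|f\|_\infty$ can be removed from the inequality as well.

### 3.3. Proofs

We write $\nu=\widehat P-P$ for the subsample in use. The first lemma is deterministic.

**Lemma 1.** *Suppose that, for all $a,b\in\mathcal H$,*
$$4|\nu(a-b)|+\tfrac14|\nu(q_{ab})|\le\tfrac14Pq_{ab}+\operatorname{pen}(a)+\operatorname{pen}(b).\tag{3.4}$$
*Then the pair (2.1) satisfies, for all $h\in\mathcal H$,*
$$R(\widehat a\star\widehat b)+\operatorname{pen}(\widehat a)+\operatorname{pen}(\widehat b)\le R(h)+5\operatorname{pen}(h).$$

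*Proof.* Write $a,b$ for $\widehat a,\widehat b$. Expanding the square gives
$$R(a\star b)=\frac{R(a)+R(b)}2-\frac{\|a-b\|^2}4+\frac{\langle a+b,q_{ab}\rangle}8+\frac{\|q_{ab}\|^2}{64}-\frac{Pq_{ab}}4.$$
Both $\langle a+b,q_{ab}\rangle$ and $\|q_{ab}\|^2$ are at most $\|a-b\|^2$. Hence
$$2R(a\star b)\le R(a)+R(b)-\tfrac12Pq_{ab}.\tag{3.5}$$

By (2.1), we have $\Gamma(a)\le\Gamma(h)$ and $\Gamma(b)-\frac14\widehat Pq_{ab}\le\Gamma(h)-\frac14\widehat Pq_{ah}$. Add these inequalities and use $\Gamma(g)=R(g)-2\nu(g)+4\operatorname{pen}(g)$ to get
$$\begin{aligned}R(a)+R(b)+4\operatorname{pen}(a)+4\operatorname{pen}(b)\le{}&2R(h)+8\operatorname{pen}(h)\\&+\big[2\nu(b-a)+\tfrac14\widehat Pq_{ab}\big]+\big[4\nu(a-h)-\tfrac14\widehat Pq_{ah}\big].\end{aligned}$$
By (3.4), the first bracket is at most $\frac12Pq_{ab}+\operatorname{pen}(a)+\operatorname{pen}(b)$, and the second is at most $\operatorname{pen}(a)+\operatorname{pen}(h)$. Combining this with (3.5), we obtain
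$$2R(a\star b)+2\operatorname{pen}(a)+3\operatorname{pen}(b)\le2R(h)+9\operatorname{pen}(h).\qquad\square$$

The next lemma is used to verify (3.4), with $u=a-b$ and $Z=\|a\|_\infty+\|b\|_\infty$. If $Z=0$, then (3.4) is trivial.

**Lemma 2.** *Let $V$ be a linear space of bounded functions with $\dim V\le\ell$, and let $x>0$. With probability at least $1-4e^{3\ell-x}$, for all $u\in V$ and all positive $Z\ge\|u\|_\infty$,*
$$4|\nu(u)|+\frac{|\nu(u^2)|}{4Z}\le\frac{Pu^2}{4Z}+141\frac{Zx}m.$$

*Proof.* Put $\varepsilon=x/m$, and give $V$ the norm $|u|_*=(Pu^2+49\varepsilon\|u\|_\infty^2)^{1/2}$. Its unit sphere has a $1/8$-net with at most $17^\ell\le e^{3\ell}$ points.

By Bernstein's inequality [5, Theorem 2.10], a bounded function $g$ satisfies
$$|\nu(g)|\le\sqrt{2\varepsilon Pg^2}+\varepsilon\|g\|_\infty$$
with probability at least $1-2e^{-x}$. Apply this to $v$ and $v^2$ for each $v$ in the net. With the stated probability, all such $v$ satisfy
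$$|\nu(v)|\le\big(\sqrt2+\tfrac17\big)\sqrt\varepsilon\le\tfrac74\sqrt\varepsilon,\qquad|\nu(v^2)|\le\tfrac{\sqrt2}7+\tfrac1{49}\le\tfrac14.$$

Let $\beta_1$ and $\beta_2$ be the suprema of $|\nu(u)|$ and $|\nu(u^2)|$ over the unit sphere. Then $\beta_1\le\frac74\sqrt\varepsilon+\beta_1/8$. Polarization gives $|\nu(ww')|\le2\beta_2|w|_*|w'|_*$ for $w,w'\in V$. Writing $u^2-v^2=(u-v)(u+v)$, we deduce $\beta_2\le\frac14+\beta_2/2$.

Thus $\beta_1\le2\sqrt\varepsilon$ and $\beta_2\le\frac12$. The left-hand side in the lemma is therefore at most
$$8\sqrt\varepsilon\,|u|_*+\frac{|u|_*^2}{8Z}\le\frac{|u|_*^2}{4Z}+128Z\varepsilon\le\frac{Pu^2}{4Z}+141Z\varepsilon.\qquad\square$$

Let $\Pi_V$ denote the orthogonal projection onto $V$ in $L_2$.

**Lemma 3.** *Suppose that $\sum_{V\in\mathcal V}5^{\dim V}\le e^{6D}$, and let $Y=Y(\mathcal V,D)$. With probability at least $1-e^{-2D}$,*
$$\max_{V\in\mathcal V}\|\Pi_V(Y-f)\|\le192\sqrt{\Phi_f(D/m)}.$$

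*Proof.* Write $\phi=\sqrt{\Phi_f(D/m)}$. If $k>m$, then $Y=0$ and $D/m>1/65$, so (3.1) gives $\|f\|^2\le130\phi^2$. We may therefore assume $k\le m$. Each block then has at least $m/(130D)$ observations.

Fix $u$ with $\|u\|=1$ and $z>0$. Let $w=\min(1,z/f)$ and split $u=uw+u(1-w)$. We have
$$P(uw)^2\le z,\qquad P|u(1-w)|=\int|u|\,(f-z)_+\le\|(f-z)_+\|.$$
Hence a block average $\bar u$ satisfies
$$\mathbb E|\bar u-Pu|\le\sqrt{130zD/m}+2\|(f-z)_+\|.$$
The Cauchy–Schwarz inequality and minimization over $z$ give $\mathbb E|\bar u-Pu|\le12\phi$.

By Markov's inequality, each block average is farther than $48\phi$ from $Pu$ with probability at most $1/4$. By Hoeffding's inequality, this happens for the median with probability at most $e^{-k/8}\le e^{-8D}$. Thus, with probability at least $1-e^{-2D}$, we have $|\widehat\mu(u)-Pu|\le48\phi$ for all $u\in\mathcal N$.

On this event, compare $Y$ with the projection of $f$ onto the sum of the spaces in $\mathcal V$. This gives $|\langle Y-f,u\rangle|\le96\phi$ for all $u\in\mathcal N$. Passing from the nets to the spheres costs a factor 2. $\square$

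**Lemma 4.** *Fix $g\in L_2$ and let $\theta=32D_1/m$. With probability at least $1-e^{-2D_1}$,*
$$\theta\|T_\theta g\|_\infty\le64\Phi_f(\theta),\qquad R(T_\theta g)\le R(g)+32\Phi_f(\theta).$$

*Proof.* By the quantile transformation, we may write $\widehat P(A_y)=H(P(A_y))$ for all $y$. Here $H(t)=m^{-1}\sum_i1\{U_i<t\}$, and the $U_i$ are independent and uniform on $[0,1]$.

By Chernoff's bounds, $t/2\le H(t)\le2t$ fails at a given $t\le1$ with probability at most $2e^{-mt/8}$. Apply this at all points $t=2^i\theta\le1$, $i\ge0$. The total failure probability is at most $2\sum_{i\ge0}e^{-2^{i+2}D_1}\le e^{-2D_1}$. Outside this event, monotonicity gives, for all $y>0$,
$$\widehat P(A_y)\le\max\{4P(A_y),2\theta\},\qquad P(A_y)\le\max\{4\widehat P(A_y),\theta\}.\tag{3.6}$$
These inequalities are trivial if $\theta>1$.

Fix $z>0$, and let $y$ belong to the set in (2.2). By (3.6), $P(A_y)\ge\max(y|A_y|/16,\theta)$. If $y>32z$, then $z|A_y|\le P(A_y)/2$, and so
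$$\tfrac12P(A_y)\le\int_{A_y}(f-z)_+\le|A_y|^{1/2}\|(f-z)_+\|.$$
It follows that
$$\|(f-z)_+\|^2\ge\frac{P(A_y)^2}{4|A_y|}\ge\frac{\theta y}{64}.$$
Whether or not $y>32z$, we thus have $\theta y\le64\{z\theta+\|(f-z)_+\|^2\}$. This proves the first claim.

For the second, note that $R(g_+)\le R(g)$. The layer cake formula gives
$$R(T_\theta g)-R(g_+)=2\int_{\widehat z}^\infty\{P(A_y)-y|A_y|\}\,dy.$$
For $y>\widehat z$, (2.2) and (3.6) show that the integrand is at most $16\theta$. It is also at most $\int(f-y)_+$. Use the first bound for $y\le z$ and the second for $y>z$. The right-hand side is then at most $32\theta z+\|(f-z)_+\|^2$, and we minimize over $z$. $\square$

The last lemma gives SPADES itself a leading constant of one. The convexity argument is due to Koltchinskii, Lounici and Tsybakov [12].

**Lemma 5.** *With probability at least $1-e^{-2D_1}$, for all $J$ with $\Theta(J)<\infty$ and all $\lambda$ supported in $J$,*
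$$R(f^\spadesuit)+2r\Lambda(\widehat\lambda-\lambda)\le R(\mathsf f_\lambda)+r^2\Theta(J).$$

*Proof.* By Hoeffding's inequality, $|\nu(f_j)|\le2rL_j$ for all bounded $f_j$, except on an event of probability at most $2Me^{-4D_1}\le e^{-2D_1}$.

Put $u=\widehat\lambda-\lambda$. The SPADES criterion is $\|\mathsf f_\lambda\|^2$ plus a convex function of $\lambda$. Its value at $\lambda$ therefore exceeds its minimum by at least $\|\mathsf f_u\|^2$. Hence
$$\begin{aligned}R(f^\spadesuit)-R(\mathsf f_\lambda)+\|\mathsf f_u\|^2&\le4r\Lambda(u)+8r\{2\Lambda_J(u)-\Lambda(u)\}\\&=2r\{8\Lambda_J(u)-\Lambda(u)\}-2r\Lambda(u).\end{aligned}$$
By (3.2), the first term in the last line is at most $r^2\Theta(J)+\|\mathsf f_u\|^2$. $\square$

*Proof of Theorem 1.* We work on the intersection of the following events.

- For each $s$, condition (3.4) holds in Step 1. To see this, apply Lemma 2 with $x=12D_s$ to the bounded elements of each space in $\mathcal V_s$, and note that $141\cdot12\le K$. There are at most $e^{2D_s}$ spaces, each of dimension at most $2D_s$. The failure probability is at most $4e^{-4D_s}\le e^{-2D_1}$.
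- For each $s$, the conclusion of Lemma 3 holds for $Y_s$. The lemma applies because $e^{2D_s}25^s\le e^{6D_s}$.
- For each $s$, the conclusion of Lemma 4 holds for $g=\widetilde h_s$. Here we condition on the first subsample.
- The conclusion of Lemma 5 holds.
- Condition (3.4) holds in Step 5. Here we condition on the first two subsamples and apply Lemma 2 with $\ell=1$ and $x=12D_1$. There are at most $(M+1)(2M+1)\le e^{2D_1}$ pairs in $\mathcal C$, so the failure probability is at most $4e^{3-10D_1}\le e^{-2D_1}$.

These are $3M+2$ events, and each fails with probability at most $e^{-2D_1}\le\delta/(7M)$. Their intersection has probability at least $1-\delta$. On it, Lemma 1 gives
$$R(\widehat f)\le R(h)+5K\varepsilon_1\|h\|_\infty\qquad\text{for all }h\in\mathcal C.\tag{3.7}$$
The choice $h=0$ settles the case $\lambda=0$. Now fix $\lambda$ with $M(\lambda)=s\ge1$. We obtain the three terms of (3.3) in turn.

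*First term.* We may assume that $\mathsf f_\lambda$ is bounded. Apply Lemma 1 in Step 1 and use $\|a\star b\|_\infty\le\|a\|_\infty+\|b\|_\infty$. This gives
$$R(\widehat g_s)+5K\varepsilon_s\|\widehat g_s\|_\infty\le R(\mathsf f_\lambda)+25K\varepsilon_s\|\mathsf f_\lambda\|_\infty.$$
By (3.7), the left-hand side is at least $R(\widehat f)$.

*Second term.* Write $a=a_s$, $b=b_s$, $h=\mathsf f_\lambda$ and $\zeta=192\sqrt{\Phi_f(\varepsilon_s)}$. For every $g\in L_2$,
$$\|g-Y_s\|^2=R(g)-2\langle Y_s-f,g\rangle+\|Y_s\|^2.$$
Compare both minimizers in Step 2 with $h$ and add the two inequalities. Each of $b-a$ and $a-h$ lies in a space of $\mathcal V_s$, so Lemma 3 gives
$$R(a)+R(b)\le2R(h)+2\zeta\|a-b\|+4\zeta\|a-h\|+\tfrac14\|a-b\|^2-\tfrac14\|a-h\|^2.$$
Also, $2R(\widetilde h_s)=R(a)+R(b)-\frac12\|a-b\|^2$. Maximizing over the two norms yields $R(\widetilde h_s)\le R(h)+10\zeta^2$. By Lemma 4 and (3.7) applied to $\widehat h_s$,
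$$R(\widehat f)\le R(\mathsf f_\lambda)+10\zeta^2+(32+10K)\Phi_f(32\varepsilon_1).$$
By (3.1), the remainder is at most $C\Phi_f(D_s/n)$.

*Third term.* Let $J=J(\lambda)$, and assume that $\Theta=\Theta(J)$ is finite. Let $g=\Pi_{S_J}f$, so that $R(g)=-\|g\|^2\le R(\mathsf f_\lambda)$. Applying (3.2) to a coefficient vector of $g$ supported in $J$ shows that $\|g\|_\infty\le\sqrt\Theta\,\|g\|$. Since $\|g\|^2=Pg\le\|g\|_\infty$, we get
$$\|g\|^2\le\|g\|_\infty\le\Theta.$$
Lemma 5 gives $R(f^\spadesuit)+2r\|f^\spadesuit-g\|_\infty\le R(g)+r^2\Theta$. Note that $5K\varepsilon_1\le3Kr^2$. If $3Kr\le2$, then (3.7) with $h=f^\spadesuit$ yields
$$R(\widehat f)\le R(f^\spadesuit)+2r\|f^\spadesuit-g\|_\infty+3Kr^2\|g\|_\infty\le R(g)+(1+3K)r^2\Theta.$$
If $3Kr>2$, then (3.7) with $h=0$ yields
$$R(\widehat f)\le0=R(g)+\|g\|^2\le R(g)+(3K/2)^2r^2\Theta.$$
Since $r^2\le10D_1/n$, the proof is complete. $\square$

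*Proof of Corollary 1.* It suffices to show that $\Theta(J)\le4F^2s$, where $J=J(\lambda)$, $s=|J|$ and $F=F(\lambda)$. We use the computation in the proof of [6, Theorem 1]. Put $U_J=\sum_{j\in J}|u_j|\|f_j\|$ and $U=\sum_j|u_j|\|f_j\|$. Expanding $\|\mathsf f_u\|^2$ gives
$$U_J^2/s\le\sum_{j\in J}u_j^2\|f_j\|^2\le\|\mathsf f_u\|^2+2\rho(\lambda)U_JU.$$
Hence $U_J\le2\rho(\lambda)sU+\sqrt s\,\|\mathsf f_u\|$. Now $\Lambda_J(u)\le FU_J/4$ and $U\le4G\Lambda(u)$. The coherence condition therefore implies $8\Lambda_J(u)\le\Lambda(u)+2F\sqrt s\,\|\mathsf f_u\|$. $\square$

*Proof of Theorem 2.* Add the constant $150L\{\log(1/\delta)+5\}/n$ to the penalty. This does not change the estimator. Apply Lemma 2 to the span of $f_i-f_j$, with $m=n$ and $x=\log\{1/(\pi_i\pi_j\delta)\}+5$. For the new penalty, (3.4) fails for the pair $(f_i,f_j)$ with probability at most $\pi_i\pi_j\delta$. A union bound and Lemma 1 give the result. $\square$

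## 4. Application to mixture models

Let $p_1,\dots,p_M$ be known densities bounded by $B$, and take $f_j=p_j/\|p_j\|$. The first result allows arbitrary misspecification.

**Corollary 2.** *Let $f$ be any density in $L_2(\mathbb R^d)$. With probability at least $1-\delta$, every mixture $p=\sum_j\bar\lambda_jp_j$ satisfies*
$$\|\widehat f-f\|^2\le\|p-f\|^2+CB\min\Big\{\frac{D_{M(\bar\lambda)}}n,\ \min_{1\le s\le M}\Big(\frac1s+\frac{D_s}n\Big)\Big\}.$$

*Proof.* Every mixture is bounded by $B$, so the first bound follows from Theorem 1. The second uses Maurey's sampling argument. Let $p'$ be the average of $s$ components drawn independently according to $\bar\lambda$. Since $\|p_j\|^2\le B$, we have $\mathbb E\|p'-f\|^2\le\|p-f\|^2+B/s$. Apply Theorem 1 to a realization of $p'$ that meets this bound. $\square$

### 4.1. Recovering the components

Suppose now that $f$ is a mixture of the $p_j$. Write $f=\sum_{j\in I^*}\lambda_j^*f_j$, where all $\lambda_j^*>0$ and $k^*=|I^*|$ is unknown. Lemma 3 lets us adapt the exhaustive search used for support recovery in regression [19].

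For disjoint sets $I,J$ with $|J|=l\ge1$, let $V_{I,J}$ be the orthogonal complement of $S_I$ in $S_{I\cup J}$. Using the whole sample, put
$$T_{I,J}=\|Y(\{V_{I,J}\},2D_l)\|,\qquad t_l=192\sqrt{2BD_l/n}.$$
Call $I$ *adequate* if $T_{I,J}\le t_{|J|}$ for every nonempty $J$ disjoint from $I$. The full index set is adequate. Let $\widehat I$ be an adequate set of least cardinality.

**Theorem 3.** *Suppose that $\|f-\Pi_{S_I}f\|>2t_{|I^*\setminus I|}$ for all $I\ne I^*$ with $|I|\le k^*$. Then $\mathbb P(\widehat I=I^*)\ge1-\delta$.*

*Proof.* Consider the pairs $(I^*,J)$, and the pairs $(I,I^*\setminus I)$ with $I\ne I^*$ and $|I|\le k^*$. In the latter, $|I\setminus I^*|\le|I^*\setminus I|$. Hence at most $2e^{2D_l}$ of all these pairs have a second entry of size $l$.

By Lemma 3 and (3.1), all of them satisfy
$$\big|T_{I,J}-\|\Pi_{V_{I,J}}f\|\big|\le t_{|J|},$$
except on an event of probability at most $\sum_{l=1}^M2e^{-2D_l}\le\delta$. For the pairs $(I^*,J)$ the projection vanishes, so $I^*$ is adequate. For the other pairs it equals $f-\Pi_{S_I}f$, so $I$ is not adequate. $\square$

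Let $\kappa$ be the least eigenvalue among the Gram matrices of at most $2k^*$ of the $f_j$. If $|I|\le k^*$ and $|I^*\setminus I|=l$, then $\|f-\Pi_{S_I}f\|^2\ge\kappa l\min_{j\in I^*}(\lambda_j^*)^2$. Since $D_l\le lD_1$, Theorem 3 applies as soon as
$$\kappa\min_{j\in I^*}(\lambda_j^*)^2\ge CB\,\frac{\log(eM/\delta)}n.\tag{4.1}$$
We may take $B=\max_j\|p_j\|_\infty\le\max_jL_j^2$. For $\kappa$ bounded below, (4.1) is therefore no stronger, up to a constant, than Condition (B) of [6]. The lower bound on $\kappa$ takes the place of their coherence Condition (A). In general, neither of these two conditions implies the other.

### 4.2. Example: Gaussian components

Let $p_j$ be the $N(\mu_j,\tau_j^2\mathbb I_d)$ density. Put $\tau=\max_j\tau_j$ and $\Delta=\min_{i\ne j}\|\mu_i-\mu_j\|_2$. A direct computation gives
$$\langle f_i,f_j\rangle\le\exp\{-\|\mu_i-\mu_j\|_2^2/(4\tau^2)\}.$$
The condition $\Delta^2\ge4\tau^2\log(16k^*)$ of [6, Section 4.2] thus yields $\kappa\ge7/8$, by Gershgorin's theorem.

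A separation that does not grow with $k^*$ also suffices. Suppose that $\Delta^2\ge12d\tau^2$. By comparing volumes, at most $(2i+3)^d$ means lie at a distance in $[i\Delta,(i+1)\Delta)$ from a given one. The off-diagonal row sums of the Gram matrix are then at most
$$\sum_{i\ge1}\{(2i+3)e^{-3i^2}\}^d<\tfrac12.$$
Hence $\kappa\ge1/2$ whenever $\Delta^2\ge4\tau^2\min\{3d,\log(16k^*)\}$, and the components are then recovered under (4.1).

## 5. Lower bounds

Below, $\widetilde f$ denotes an arbitrary estimator, which may depend on the dictionary, on $s$ and on $\delta$.

**Theorem 4.** *Let $M\ge2$, $1\le s\le M$, $\delta\le1/50$ and $D_s\le n$.*

*(i) For every density $f_0\in L_2(\mathbb R^d)$ there is a dictionary of $M$ densities with the following property. For every $\widetilde f$, some mixture $f$ of at most $s$ of them satisfies $f_0/2\le f\le3f_0/2$ and*
$$\mathbb P_f\big\{\|\widetilde f-f\|^2\ge c\,\Phi_f(D_s/n)\big\}>\delta.$$
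*If $f_0$ is a uniform density, then $\Phi_f(D_s/n)$ may be replaced by $\|f\|_\infty D_s/n$.*

*(ii) Suppose also that $s\le M/2$ is a power of two and $n\ge s^2D_s$. There is a dictionary on $[0,1]$, with $3/4\le|f_j|\le5/4$ there, that has the following property. For every $\widetilde f$, some density $f\in\mathcal S_s$ satisfies*
$$\mathbb P_f\big\{\|\widetilde f-f\|^2\ge c\,sD_s/n\big\}>\delta.$$

Part (i) shows that the first two terms of (3.3) are of optimal order. Related lower bounds in terms of the supremum norm appear in [2, 4]. In part (ii), $F(\lambda)\le7$ for all $\lambda$, so the remainder in (1.1) is of order $sD_1/n$. Since $D_s/D_1$ can be arbitrarily large, no estimator achieves that remainder once the coherence condition is dropped.

The next result applies to SPADES, the Dantzig estimator, mirror averaging and the aggregate of [2], since all of them take values in the span of the dictionary.

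**Theorem 5.** *For every $n$ there are two densities $f_1,f_2$ on $\mathbb R$, bounded by one, with the following property. For every $\widetilde f$ with values in their span, some density $f\in L_2(\mathbb R)$ satisfies*
$$\mathbb P_f\Big\{\|\widetilde f-f\|^2\ge\min_{j=1,2}\|\tfrac12f_j-f\|^2+\frac1{6\sqrt n}\Big\}\ge\frac15.$$

For the same comparators and fixed $\delta$, Theorem 1 gives a remainder of order $1/n$.

*Proof of Theorem 4.* If $s>M/2$, replace $s$ by $\lfloor M/2\rfloor$. This decreases $D_s$ by a factor of at most 3. We may thus assume that $N=\lfloor M/s\rfloor\ge2$. Put
$$\eta=\frac{\max\{s\log N,\log(1/\delta)\}}{16n}.$$
Since $eM/s\le N^4$, we have $D_s/(80n)\le\eta\le D_s/(16n)\le1/16$.

Suppose that a set $A$ and a number $0<\alpha\le1/2$ satisfy $\alpha^2\int_Af_0=\eta$. By Lyapunov's convexity theorem, $A$ can be split into $s2^N$ cells that carry equal shares of both $\int_Af_0$ and $\int_Af_0^2$. Index the cells by $(j,\sigma)\in\{1,\dots,s\}\times\{-1,1\}^N$.

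Let $A_j$ be the union of the cells with first index $j$. Let $\xi_{jk}$ equal $\sigma_k$ on the cell $(j,\sigma)$ and vanish outside $A_j$. For $\mathbf k\in\{1,\dots,N\}^s$ define the density
$$g_{\mathbf k}=f_0\Big(1+\alpha\sum_{j=1}^s\xi_{jk_j}\Big),\qquad\text{and put}\quad W=\alpha^2\int_Af_0^2.\tag{5.1}$$
By Lemma 6 in the Appendix, there is a $\mathbf k$ such that, under $g_{\mathbf k}$, the loss of $\widetilde f$ is at least $W/8$ with probability greater than $\delta$. It remains to choose $A$, $\alpha$ and the dictionary. Each dictionary below has $sN$ elements and is completed to size $M$ by repetition.

(i) Take $\alpha=1/2$. Choose $A$ and $z>0$ such that $\int_Af_0=4\eta$ and $\{f_0>z\}\subseteq A\subseteq\{f_0\ge z\}$. Then
$$4W=4\eta z+\int_Af_0(f_0-z)\ge\Phi_{f_0}(4\eta)\ge\tfrac1{20}\Phi_{f_0}(D_s/n).$$
Since $g_{\mathbf k}\le3f_0/2$, we have $\Phi_{g_{\mathbf k}}\le\frac94\Phi_{f_0}$. If $f_0$ is uniform, then $W=\eta\|f_0\|_\infty\ge\frac23\eta\|g_{\mathbf k}\|_\infty$. Finally, $g_{\mathbf k}$ is the average of $s$ of the densities $f_0(1_{A^c}+s1_{A_j}+s\alpha\xi_{jk})$, which we take as the dictionary.

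(ii) Take $A=[0,1/s)$, $f_0=s1_A$ and $\alpha=\sqrt\eta$. Then $W=s\eta$ and $s\alpha\le1/4$. The first $s$ Walsh functions $w_1,\dots,w_s$ take the values $\pm1$ and sum to $f_0$. Hence $g_{\mathbf k}$ is the sum of $s$ of the functions $w_j+s\alpha\xi_{jk}$, which we take as the dictionary. $\square$

*Proof of Theorem 5.* Let $\eta=1/(2\sqrt n)$, $f_1=1_{[0,1]}$ and $f_2=1_{[\eta,1+\eta]}$. For $\sigma=\pm1$ consider the density
$$f^\sigma=\frac{1+\sigma\eta}{2\eta}1_{[0,\eta)}+\frac{1-\sigma\eta}{2\eta}1_{(1,1+\eta]}.$$
With $v=\lambda_1+\lambda_2$ and $w=\lambda_1-\lambda_2$, the risk under $f^\sigma$ is
$$R(\mathsf f_\lambda)=(1-\eta/2)v^2-v+\eta w^2/2-\sigma\eta w.$$
One of $f_1/2$ and $f_2/2$ has risk $-1/4-\eta/2$. If $\sigma w\le0$, then $R(\mathsf f_\lambda)\ge-1/(4-2\eta)\ge-1/4-\eta/6$. In that case the excess is at least $\eta/3=1/(6\sqrt n)$.

The Kullback–Leibler divergence between the two laws of the sample is
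$$n\eta\log\frac{1+\eta}{1-\eta}\le2.2\,n\eta^2=0.55.$$
By Pinsker's inequality, their total variation distance is less than $0.53$. For one of the two signs, the estimator therefore has $\sigma w\le0$ with probability at least $0.47/2>1/5$. $\square$

## Appendix

**Lemma 6.** *Let $g_{\mathbf k}$ and $W$ be as in (5.1), and let $\mathbb P_{\mathbf k}$ be the law of a sample of size $n$ from $g_{\mathbf k}$. Every estimator satisfies*
$$\max_{\mathbf k}\mathbb P_{\mathbf k}\big\{\|\widetilde f-g_{\mathbf k}\|^2\ge W/8\big\}>\delta.$$

*Proof.* Let $E_{\mathbf k}=\{\|\widetilde f-g_{\mathbf k}\|^2<W/8\}$, and let $d_H$ be the Hamming distance. By construction,
$$\|g_{\mathbf k}-g_{\mathbf k'}\|^2=\frac{2W}s\,d_H(\mathbf k,\mathbf k'),\qquad\int\frac{g_{\mathbf k}^2}{f_0}=1+\eta.$$
Thus $E_{\mathbf k}$ and $E_{\mathbf k'}$ are disjoint unless $d_H(\mathbf k,\mathbf k')<s/4$.

Suppose first that $16n\eta=s\log N$. For any sample, the proportion of indices $\mathbf k$ for which $E_{\mathbf k}$ occurs is at most
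$$\mathbb P\{\operatorname{Bin}(s,1/N)>3s/4\}\le\exp\Big\{-s\Big(\frac34\log\frac{3N}4+\frac14\log\frac N{4(N-1)}\Big)\Big\}\le N^{-s/8}.$$
The first inequality is Chernoff's bound. The second is checked directly for $N=2$. For $N\ge3$, the expression in parentheses is at least $\frac34\log N-0.57\ge\frac18\log N$.

Change measure to the law of a sample from $f_0$ and apply the Cauchy–Schwarz inequality. This gives
$$N^{-s}\sum_{\mathbf k}\mathbb P_{\mathbf k}(E_{\mathbf k})\le(1+\eta)^{n/2}N^{-s/16}\le N^{-s/32}\le2^{-1/32}<0.98\le1-\delta.$$

Suppose next that $16n\eta=\log(1/\delta)$. Take $\mathbf k$ and $\mathbf k'$ that differ in every coordinate. The Kullback–Leibler divergence between $g_{\mathbf k}$ and $g_{\mathbf k'}$ is at most $\int(g_{\mathbf k}-g_{\mathbf k'})^2/g_{\mathbf k'}\le4\eta$.

By the Bretagnolle–Huber inequality [17, Lemma 2.6], the two error probabilities of any test between $\mathbb P_{\mathbf k}$ and $\mathbb P_{\mathbf k'}$ sum to at least $\frac12e^{-4n\eta}$. Since $E_{\mathbf k}$ and $E_{\mathbf k'}$ are disjoint, one of $\mathbb P_{\mathbf k}(E_{\mathbf k}^c)$ and $\mathbb P_{\mathbf k'}(E_{\mathbf k'}^c)$ is at least $\delta^{1/4}/4>\delta$. $\square$
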